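\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}

\title{Cyclic mutants and $SU(3)_q$ invariants of 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Witten--Reshetikhin--Turaev invariants for $SU(3)_q$, taken at all levels together, do not distinguish closed hyperbolic 3--manifolds. The number of such manifolds sharing all these invariants can grow exponentially with the volume. The examples differ by a mutation of order 3, which goes undetected because of a symmetry in Kuperberg's skein of a triangle.
\end{abstract}

\section{Introduction}

It has long been known that the $SU(2)_q$ invariants do not classify closed 3--manifolds, even when all levels are used \cite{KB,L}. They are unchanged by mutation along a surface of genus 2 \cite{Rong}, an operation which can turn one hyperbolic manifold into another \cite{Ru}. For quantum groups of higher rank the known general constructions depend on tori. One can reglue along a torus, as in \cite{K2}, or use Funar's torus bundles \cite{F}. Kuperberg \cite{K2} suggested that the quantum invariants should together separate irreducible atoroidal manifolds. Morton and Ryder \cite{MR} then found that $SU(3)_q$ already detects Conway mutation, leaving the possibility that this one quantum group might be enough for hyperbolic manifolds. We know of no earlier example, for any simple Lie algebra of rank at least 2, of non-homeomorphic hyperbolic manifolds whose invariants agree at every level.

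In this paper we show that $SU(3)_q$ is not enough. It has a mutation of its own, of order 3, and we use this to build large families of hyperbolic manifolds with identical invariants.

\subsection{Background}

By a {\it block\/} we mean a framed tangle $T$ in $D^2\times I$ made up of three strings and a possibly empty link $C$ of closed curves. Each string runs from a point of $D^2\times0$ to the point directly above it. Write $\rho$ for the framed 3--braid in which the first string crosses the other two positively and carries one positive twist.

Take blocks $T_1,\dots,T_k$, with closed curves $C_1,\dots,C_k$, and a sequence $a=(a_1,\dots,a_k)$ in $\{0,1,2\}^k$ whose sum is not divisible by 3. When we close the tangle
\[T_1\,\rho^{a_1}\,T_2\,\rho^{a_2}\cdots T_k\,\rho^{a_k}\]
its strings join up into a single knot $K_a$. Add $n$ twists to the framing of $K_a$, and let $U$ be the axis of the closure, with framing 0. Surgery on
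\[L_{a,n}=U\cup K_a\cup C_1\cup\dots\cup C_k\]
gives a closed oriented manifold $M_{a,n}$. We call the manifolds which arise from the same blocks and the same $n$, as $a$ varies, {\it cyclic mutants\/} of one another.

To see the reason for the name, do the surgery on $U$ and the $C_j$ first. The result is a manifold $Y$ which does not depend on $a$. The disc on top of each block closes up to a sphere in $Y$, which $K_a$ crosses three times in the same direction. Changing $a_j$ amounts to cutting along the $j$th sphere and regluing by a rotation which cycles the three points.

\subsection{Choice of method}

An operation on a tangle is easily seen to go undetected when the relevant multiplicity spaces have dimension 1, as in \cite{MC}. That argument is not available here. The relevant space consists of the invariant vectors in $V\otimes V\otimes V$, for an irreducible module $V$, and its dimension is unbounded.

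The alternative is to span a skein by diagrams which are individually symmetric. This was done for $SU(2)_q$ by Morton and Traczyk \cite{MT}, and attempted for $SU(3)_q$ by Morton and Ryder \cite[Section 2]{MR}. They used an Euler characteristic count to describe the skein of a pair of pants in terms of the hexagonal tessellation. Their diagrams turned out not to be symmetric under turning over, as Conway mutation would require. They observed, however, that the connected trivalent ones are symmetric under a rotation of order 3.

That observation is the idea which we use. The rotation is not a symmetry of the whole skein, since it permutes the curves parallel to the three boundary components. This ceases to matter when the three punctures lie on one surgery curve, for they then always carry the same colour. We apply the count of \cite{MR} to a triangle, in place of the pair of pants, so as to deal directly with the multiplicity spaces. The resulting list of graphs is known (see \cite{OY,FS,DS}), and we include the proof for completeness.

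The geometric part follows a familiar pattern. Regluing along thrice-punctured spheres goes back to Adams \cite{A}, and repeated mutation has been used to produce many manifolds of equal volume, for example in \cite{Mi}.

\subsection{Result of the construction}

\begin{thm}\label{same}\sl
Cyclic mutants have the same $SU(3)_q$ invariant at every level. They also have the same $SU(2)_q$ invariant at every level.
\end{thm}

\begin{thm}\label{main}\sl
There is a constant $c>0$ with the following property. For every sufficiently large $v$ there are more than $e^{cv}$ closed oriented hyperbolic $3$--manifolds of volume less than $v$, no two of them homeomorphic, whose $SU(3)_q$ and $SU(2)_q$ invariants agree at every level. Each has first homology of order $9$.
\end{thm}

Homeomorphisms here are not required to preserve orientation. We prove theorem \ref{same} in section 2 and theorem \ref{main} in section 3.

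\subsection{The $SU(3)_q$ invariants}

Fix a level $\ell\ge1$ and work in the modular category given by $SU(3)_q$ at this level \cite{BK,Tu}. Its simple objects are the $V_\lambda$ with $\lambda=(s,t)$, $s,t\ge0$ and $s+t\le\ell$. Write $d_\lambda$ for the quantum dimension of $V_\lambda$ and $\theta_\lambda$ for its twist, and set $D^2=\sum d_\lambda^2$ and $\omega=\sum d_\lambda V_\lambda$.

If $M$ is given by surgery on a framed link $L$ with $l$ components, whose linking matrix has signature $\sigma$, then its invariant is
\[\tau(M)=D^{-l-1}\kappa^{-\sigma}\langle L\rangle .\]
Here $\langle L\rangle$ is the value of $L$ with every component coloured by $\omega$, and $\kappa$ depends only on the level. We need three standard facts.

\medskip
\noindent{\bf (a)} Let $E=V_{(1,0)}$, and let $F=V_{(0,1)}$ be its dual. A word $\varepsilon$ in the signs $+$ and $-$ determines a tensor product $V^\varepsilon$ of copies of $E$ and $F$. Call $\varepsilon$ a {\it $\lambda$--word\/} if it has $s$ plus signs and $t$ minus signs. The fusion rule
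\[V_{(s,t)}\otimes E=V_{(s+1,t)}\oplus V_{(s-1,t+1)}\oplus V_{(s,t-1)},\]
with inadmissible terms omitted, and its dual show that $V_\lambda$ occurs exactly once in $V^\varepsilon$ for each $\lambda$--word $\varepsilon$. They also show that it does not occur for any shorter word.

\medskip
\noindent{\bf (b)} A {\it web\/} is an oriented graph in a disc, considered up to isotopy. Its ends lie on the boundary, and its other vertices are trivalent sinks or sources. Every morphism from the unit object to $V^\varepsilon$ is a linear combination of webs with boundary $\varepsilon$. Kuperberg's relations replace any empty circle, 2--gon or 4--gon by a combination of simpler webs. See \cite{K1}, and for roots of unity \cite{OY,E}.

\medskip
\noindent{\bf (c)} Suppose that a 0--framed unknot coloured by $\omega$ encircles some strings, whose colours have tensor product $Z$. It then acts as $D^2$ times the projection of $Z$ to the sum of its trivial summands \cite[Section 3.1]{BK}.

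\section{The Kuperberg skein for cyclic mutants}

Fix $\lambda$, write $V=V_\lambda$, and consider the multiplicity space
\[H_\lambda=\Hom({\bf 1},V\otimes V\otimes V).\]
An element of $H_\lambda$ can be drawn as a disc with three outgoing strings. Turning the disc through a third of a turn, so that the first string becomes the last, defines a linear map $R\colon H_\lambda\to H_\lambda$. If the string which has been carried round is lifted back across the disc, it crosses the other two and acquires a twist of the same sign as the crossings. Thus $R$ is composition with the framed braid $\rho$. Our aim is to show that $R$ is the identity.

Regard the disc as a triangle $\Delta$, with one side for each copy of $V$. For each $\lambda$--word $\varepsilon$ choose a non-zero map $p_\varepsilon\colon V^\varepsilon\to V$, which is unique up to a scalar by (a). A web $w$ whose sides read $\lambda$--words $\varepsilon_1,\varepsilon_2,\varepsilon_3$ gives an element
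\[[w]=(p_{\varepsilon_1}\otimes p_{\varepsilon_2}\otimes p_{\varepsilon_3})\circ w\in H_\lambda .\]
Each $p_\varepsilon$ is a split surjection, so these elements span $H_\lambda$ by (b). We may assume that $w$ has no empty circles, 2--gons or 4--gons.

Suppose that two neighbouring ends on one side of $\Delta$ are joined by a path in $w$ which passes through $j\le2$ trivalent vertices and cuts off an empty region. If $j=0$ or $1$, then the map on that side factors through a shorter word, and $[w]=0$ by (a). If $j=2$, the two ends have opposite signs and are attached to a piece shaped like the letter H. Cutting off this piece leaves a web $w'$ with two fewer vertices, in which the two signs have been exchanged. The composite of the piece with $p_\varepsilon$ is a multiple of the chosen map for the new word, so $[w]$ is a multiple of $[w']$.

Call a web {\it reduced\/} if it has no empty circles, 2--gons or 4--gons and no path of the kind just described. We have shown that reduced webs span $H_\lambda$.

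A {\it corner arc\/} is an edge joining two different sides of $\Delta$. A {\it honeycomb\/} of size $h$ is the graph dual to the standard subdivision of an equilateral triangle into $h^2$ small ones. It has $h$ ends on each side, which either all point in or all point out, and it is invariant under the rotation of order 3.

\begin{thm}\label{reduced}\sl
A reduced web in a triangle is a disjoint union of corner arcs and at most one honeycomb.
\end{thm}

\begin{proof}
Note first that there are no closed components. An innermost one could not be a circle, so it would dissect the sphere into polygons, all but one with at least six vertices. A polygon with $j$ vertices contributes $1-j/6$ to the Euler characteristic, so the total could not reach 2.

Now let $g$ be a component with at least one trivalent vertex, and consider the faces into which $g$ alone divides $\Delta$. Each face which meets $\partial\Delta$ does so in a single interval. Write $j(f)\ge1$ for the number of angles of a face $f$ at trivalent vertices. Euler's formula for the disc reads
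\begin{equation}\label{euler}
\sum_{f\ \rm interior}\Bigl(1-\frac{j(f)}6\Bigr)+\sum_{f\ \rm boundary}\Bigl(\frac12-\frac{j(f)}6\Bigr)=1 .
\end{equation}
The interior faces have $j\ge6$. Hence positive terms come only from boundary faces with $j\le2$, which we call {\it short\/}, and each such term is at most $1/3$. So $g$ has at least three short faces. If a component is a single edge, we call both of its faces short.

We claim that no component has a short face whose boundary interval lies inside one side of $\Delta$. Otherwise choose such an interval $J$ which is minimal under inclusion. Since the web is reduced, the face must contain another component, all of whose ends lie in $J$. That component has at least two short faces, and only one of its faces contains $\partial\Delta\setminus J$. This gives a smaller interval, which is a contradiction.

It follows that every component consisting of a single edge is a corner arc. For a component $g$ with vertices, it follows that every short face contains a corner of $\Delta$. Equation (\ref{euler}) now forces the three corners to lie in three different faces with $j=1$, every other boundary face to have $j=3$, and every interior face to have $j=6$.

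Give each triangle in the triangulation of $\Delta$ dual to $g$ the metric of a unit equilateral triangle. We obtain a flat disc whose boundary is geodesic apart from three angles of $\pi/3$. This disc is an equilateral triangle with its standard subdivision, so $g$ is a honeycomb. Finally, a honeycomb meets all three sides while none of its faces does, so there cannot be two of them.
\end{proof}

So far the three colours could have been different. It is their equality which makes the corner arcs symmetric too.

\begin{thm}\label{rotation}\sl
For every level and every $\lambda$, the rotation $R$ is the identity on $H_\lambda$.
\end{thm}

\begin{proof}
Let $w$ be a reduced web whose sides read $\lambda$--words. Number the sides modulo 3. Suppose that $w$ has $x_i$ corner arcs directed from side $i$ to side $i+1$, and $y_i$ directed from side $i+1$ to side $i$.

The honeycomb, if there is one, makes the same contribution to each side. Since each side has $s$ plus signs and $t$ minus signs, there are constants $A$ and $B$ with
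\[x_{i-1}+y_i=A,\qquad x_{i+1}+y_i=B\qquad\hbox{for all }i .\]
Summing over $i$ gives $A=B$. Hence $x_{i-1}=x_{i+1}$ for all $i$, so the three $x_i$ are equal, and then so are the three $y_i$.

It remains to put the arcs at each corner in the same order. Take two neighbouring arcs of opposite directions, and pass one over the other by a second Reidemeister move. Push the two new crossings to the two sides on which the arcs end. By (a), the composite of a crossing with $p_\varepsilon$ is a multiple of the chosen map for the reordered word. Thus $[w]$ is a multiple of the element given by exchanging the two arcs.

By repeating this we can arrange that, at every corner, the arcs counted by $x_i$ lie nearest to the corner. The resulting web $w_0$ is invariant under the rotation of $\Delta$. In particular its three sides read the same word $\varepsilon$ and carry the same map $p_\varepsilon$, so $R[w_0]=[w_0]$. These elements span $H_\lambda$.
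\end{proof}

The corresponding statement for $SU(2)_q$ is immediate in the Kauffman bracket skein. There the space is either zero or spanned by a single diagram, which has equal numbers of arcs at the three corners.

\begin{proof}[Proof of theorem \ref{same}]
Consider first the linking matrix of $L_{a,n}$. The curve $U$ has framing 0, links $K_a$ three times, and does not link any of the closed curves of the blocks. We can therefore clear the entries between $K_a$ and those curves by subtracting rational multiples of $U$ from them. The matrix becomes
\begin{equation}\label{matrix}
\begin{pmatrix}0&3\\3&*\end{pmatrix}\oplus\Lambda ,
\end{equation}
where $\Lambda$ is the linking matrix of $C_1\cup\dots\cup C_k$. The first summand has signature 0. So neither the signature nor the number of components depends on $a$, and we need only compare the values $\langle L_{a,n}\rangle$.

Expand the colour $\omega$ on $K_a$. Since $K_a$ is a single knot, in the term for $V_\lambda$ all three strings of every block are coloured by $V_\lambda$. The block $T_j$, with $\omega$ on its closed curves, gives an endomorphism of $V_\lambda^{\otimes3}$ and hence a linear map $T_{j,\lambda}$ of $H_\lambda$. By (c), the curve $U$ replaces the quantum trace over $V_\lambda^{\otimes3}$ by $D^2$ times the ordinary trace over $H_\lambda$. Hence
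\[\langle L_{a,n}\rangle=D^2\sum_\lambda d_\lambda\,\theta_\lambda^{\,n}\,
\tr\bigl(T_{1,\lambda}R^{a_1}\,T_{2,\lambda}R^{a_2}\cdots T_{k,\lambda}R^{a_k}\bigr).\]
By theorem \ref{rotation} this does not depend on $a$. The same calculation applies to $SU(2)_q$.
\end{proof}

Notice that the agreement holds term by term. The framed knots $K_a$ in $Y$ thus have the same $SU(3)_q$ invariants for every colour and every level.

\section{Hyperbolic cyclic mutants}

We now need a block which is hyperbolic and which has no cyclic symmetry of its own. We use the following theorem of Myers \cite{My}. Let $N$ be a compact connected orientable 3--manifold, and let $J$ be a non-empty compact proper 1--submanifold which meets each sphere in $\partial N$ at least twice. Then $J$ is homotopic, relative to its ends, to a 1--submanifold whose exterior is irreducible, boundary-irreducible, atoroidal and anannular.

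Let $\Sigma$ be the Poincar\'e homology sphere, and take $N=(S^2\times I)\,\#\,\Sigma$. Start with three vertical strings in $S^2\times I$ which miss the summand $\Sigma$, and reroute the third so that it runs round a non-trivial loop in $\Sigma$. Apply Myers' theorem to these strings, and call the result $J$.

Any two strings of $J$ can be joined in the boundary spheres to form a loop. This loop is null-homotopic for the first two strings, but not for either of the other pairs. Consequently
\begin{equation}\label{asym}
\hbox{no homeomorphism of $(N,J)$ permutes the three strings cyclically.}
\end{equation}
The manifold $N$ is given by surgery on a $\pm1$--framed trefoil $C$ in $S^2\times I$. By general position we can move $J$ off the surgery torus and off a vertical line. On choosing framings for the strings we then have a block $T$, with $C$ as its only closed curve.

By Thurston's hyperbolisation theorem \cite{Th,Mo}, the manifold $X=N\setminus J$ has a complete hyperbolic metric of finite volume with totally geodesic boundary. The strings become cusps of rank one, and the boundary consists of two thrice-punctured spheres, the {\it top\/} and the {\it bottom\/}. The thrice-punctured sphere has a unique complete hyperbolic metric of finite area. Its isometry group has order 12 and realises every mapping class.

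Take $k\ge2$ copies of $T$, and let $\mathcal A_k$ be the set of the $3^{k-1}$ sequences $a$ whose sum is 1 modulo 3. The manifold $Y$ is the connected sum of $S^2\times S^1$ with $k$ copies of $\S\!$--free summand $\Sigma$, so that $b_1(Y)=1$. The complement $W_a=Y\setminus K_a$ is made from copies $X_1,\dots,X_k$ of $X$, by gluing the top of $X_j$ to the bottom of $X_{j+1}$ with the $a_j$th power of the rotation of order 3, indices being taken modulo $k$. These gluings are isometries. The horospherical annuli with a fixed small meridian length fit together to form a torus, so the metric on $W_a$ is complete. Thus $W_a$ is hyperbolic, with one cusp and volume $k\vol X$.

\begin{thm}\label{count}\sl
There is a constant $m$, depending only on $X$, such that each $W_a$ is isometric to $W_b$ for at most $24mk$ sequences $b\in\mathcal A_k$.
\end{thm}

\begin{proof}
Three copies of the meridian $\mu$ of $K_a$ bound a surface in $W_a$. So $\mu$ is the unique slope which is trivial in rational homology, and it is respected by every isometry $W_b\to W_a$. Let $\mathcal P_a$ be the set of embedded totally geodesic thrice-punctured spheres in $W_a$ whose ends all have slope $\mu$. This set includes the $k$ surfaces along which we glued, and any isometry $W_b\to W_a$ carries $\mathcal P_b$ to $\mathcal P_a$.

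Distinct members of $\mathcal P_a$ are disjoint. Far out in the cusp their ends are vertical annuli over parallel Euclidean geodesics, and two such annuli cannot coincide unless the surfaces do. The intersection of the two surfaces is therefore compact, and so consists of simple closed geodesics. A thrice-punctured sphere contains none of these.

The members lying in the interior of a copy of $X$ are disjoint, incompressible and non-parallel, so there are finitely many of them, say $m-1$. This number depends only on $X$, and $\mathcal P_a$ has exactly $mk$ members.

Cap off the members of $\mathcal P_a$ by meridian discs to form disjoint spheres in $Y$. Each meets $K_a$ an odd number of times, so it is non-separating. Since $b_1(Y)=1$, the graph dual to these spheres is a single cycle. Thus $\mathcal P_a$ cuts $W_a$ into a cyclic chain of $mk$ regions, and each $X_j$ is made up of $m$ consecutive regions.

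Now let $\phi\colon W_b\to W_a$ be an isometry. Its restriction to $X_1$ is determined by three pieces of data. These are the member of $\mathcal P_a$ to which the bottom of $X_1$ is sent, the isometry between these two surfaces, and the side on which the image of $X_1$ lies. There are at most $mk\cdot12\cdot2$ possibilities. It is enough to show that this restriction determines $b$.

Suppose then that $\phi'\colon W_{b'}\to W_a$ has the same restriction, and put $\psi=\phi'^{-1}\phi$. Then $\psi\colon W_b\to W_{b'}$ is the identity on $X_1$. It respects the cyclic chains, so it carries each $X_j$ to the corresponding $X_j$, top to top and bottom to bottom.

Assume that $\psi$ is the identity on $X_j$, where $j<k$. On $X_{j+1}$ it is an isometry of $X$ which acts on the bottom by the $(b'_j-b_j)$th power of the rotation. An isometry of $X$ preserves the cusps and their meridians, so it gives rise to a homeomorphism of $(N,J)$ inducing the same permutation of the strings. By (\ref{asym}) we must have $b_j=b'_j$. Then $\psi$ is the identity on the bottom of $X_{j+1}$, and hence on all of $X_{j+1}$. By induction $b_j=b'_j$ for all $j<k$, and the condition on the sum gives $b_k=b'_k$.
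\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Fix $k$. The manifolds $M_{a,n}$ are Dehn fillings of $W_a$, along different slopes for different $n$. Thurston's Dehn surgery theorem \cite{Th} shows that, for all sufficiently large $n$, the manifold $M_{a,n}$ is hyperbolic, has volume less than $k\vol X$, and has the core of the filling as its unique shortest closed geodesic. Since $\mathcal A_k$ is finite, one value of $n$ serves for all $a\in\mathcal A_k$.

If $M_{a,n}$ and $M_{b,n}$ are homeomorphic, then they are isometric by Mostow rigidity. The isometry matches the shortest geodesics, so $W_a$ and $W_b$ are homeomorphic, and hence isometric by Mostow--Prasad rigidity. Theorem \ref{count} now shows that the $M_{a,n}$ include at least
\[\frac{3^{k-1}}{24mk}\]
different manifolds. They are cyclic mutants, so by theorem \ref{same} their invariants agree at every level. The matrix $\Lambda$ in (\ref{matrix}) is diagonal with entries $\pm1$, so the linking matrix has determinant $\pm9$ and the first homology has order 9.

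Taking $k=\lfloor v/\vol X\rfloor$ proves the theorem, for any positive constant $c<\log3/\vol X$.
\end{proof}

\medskip
The construction has two limits. First, the determinant of (\ref{matrix}) is always divisible by 9, so cyclic mutants are never integral homology spheres. Likewise the mutation needs a non-separating sphere, so it does not apply to knots in $S^3$.

Secondly, theorem \ref{rotation} has no analogue for $SU(N)$ with $N\ge4$, even at $q=1$. A triple ratio of three flags in $\mathbb C^N$ is a quotient of two invariant vectors in some $V_1\otimes V_2\otimes V_3$. On multiplying both by the two rotations of the denominator we may take $V_1=V_2=V_3$. If the rotation acted as a scalar on each of these spaces of invariants, it would therefore fix every triple ratio. But the triple ratios are independent coordinates \cite{FG}, and for $N\ge4$ the rotation permutes them non-trivially. Our examples thus leave untouched Kuperberg's suggestion about all quantum groups taken together, and we do not know whether the $SU(4)_q$ invariants distinguish closed hyperbolic 3--manifolds.

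\end{document}
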